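\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kp}{\mathbf{k}_\perp}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{NuTeV Anomaly \& Strange Tensor Charge:\\ a Sharp Bound on the Strange-Antistrange Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Depending on the wave function or regulator adopted, the strange-antistrange asymmetry has been found to explain anything from none to all of the NuTeV anomaly. We show that in the light-cone baryon-meson fluctuation model and in the chiral quark model the asymmetry is bounded by the strange tensor charge of the nucleon, which is calculable in lattice QCD. The bound holds for arbitrary vertex functions of the invariant mass and involves neither the fluctuation probability nor the model scale. In the baryon-meson model it is optimal. With lattice-based inputs and the 95\% limit on the tensor charge, the $K\Lambda$ fluctuation explains at most 19\% of the anomaly. The chiral quark model, with its usual vertex and a two-constituent kaon, explains at most 15\%.
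\end{abstract}

From neutrino and antineutrino scattering on iron, the NuTeV Collaboration~\cite{nutev} obtained
$$\sin^2\theta_w=0.2277\pm0.0013~(\mbox{stat})\pm0.0009~(\mbox{syst}).$$
The electroweak fit used for comparison gave $0.2227\pm0.0004$. The difference of $0.0050$, or three standard deviations, is the NuTeV anomaly.

The measurement is modelled on the Paschos-Wolfenstein (PW) ratio~\cite{pw}. For an isoscalar, charge-symmetric target at leading order~\cite{davidson,dm},
\begin{equation}
\frac{\sigma^{\nu N}_{NC}-\sigma^{\bar\nu N}_{NC}}{\sigma^{\nu N}_{CC}-\sigma^{\bar\nu N}_{CC}}
=\frac12-\sin^2\theta_w-\delta R^-_s ,
\end{equation}
\begin{equation}
\delta R^-_s=\Big(1-\frac73\sin^2\theta_w\Big)\frac{S^-}{Q_v+3S^-}
\le\Big(1-\frac73\sin^2\theta_w\Big)\frac{S^-}{Q_v}. \label{dR}
\end{equation}
Here $S^-=\int_0^1x(s-\bar s)\,\dd x$ and $Q_v=\int_0^1x(u_v+d_v)\,\dd x$, and the prefactor is $0.48$. We call $\delta R^-_s/0.0050$ the explained fraction of the anomaly.

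The size of $S^-$ remains uncertain. Dimuon data give $(1.96\pm1.43)\times10^{-3}$~\cite{mason,wang}. Ma~\cite{ma} reported an explained fraction of 30--80\% in the baryon-meson fluctuation model~\cite{bm,dm} and of 60--100\% in the chiral quark model~\cite{dxm}. Cao and Signal~\cite{cs} found a very small effect in the meson cloud model~\cite{cloud}. In chiral effective theory, Pauli-Villars regulators give $-0.07\le10^3S^-\le1.12$~\cite{wang}, while nonlocal regulators give $0.9\le10^3S^-\le2.5$~\cite{salamu}. The asymmetry has also been related to the strange vector form factors~\cite{ff}. The work closest to ours is that of Sufian {\it et al.}~\cite{sufian}, who normalized a Gaussian $K\Lambda$ wave function and a holographic model to the lattice strange Dirac form factor. Each of these calculations assumes a particular shape for the wave function or regulator, so none determines how large $S^-$ can become when that shape is left free.

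We answer this question by using the strange tensor charge $g_T^s=\int_0^1(\delta s-\delta\bar s)\,\dd x$, where $\delta s$ is the transversity distribution. Like $S^-$, it is odd under charge conjugation and does not mix with gluons. Unlike $S^-$, it is the matrix element of a local operator. The negative polarization of the $s$ quark in a $K\Lambda$ fluctuation was noted in Ref.~\cite{bm}, and convolution formulas for transversity are known in both types of model~\cite{sw,ppb}. What is new here, to our knowledge, is the inequality between $S^-$ and $g_T^s$.

We begin with the baryon-meson model, keeping the masses general for later use. A spin-$\frac12$ parent of mass $m_0$ fluctuates into a pseudoscalar meson of mass $m_2$ and a spin-$\frac12$ particle of mass $m_1$ with the parity of the parent. The latter has momentum fraction $y$ and transverse momentum $\kp$, so the pair has invariant mass
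\begin{equation}
M^2=\frac{m_1^2+\kp^2}{y}+\frac{m_2^2+\kp^2}{1-y}.
\end{equation}
The light-cone vertex has two independent Dirac structures, $\gamma_5$ and $\gamma^+\gamma_5$~\cite{lf}. Up to phase conventions, the wave function is the helicity matrix
\begin{equation}
\psi=\frac{1}{\sqrt y}\Big[(\phi_1m_1-\phi_2y)\,\sigma_z+\phi_1\,\boldsymbol{\sigma}_\perp\!\cdot\kp\Big]. \label{psi}
\end{equation}
We allow $\phi_1$ and $\phi_2$ to be arbitrary complex functions of $M$, subject only to normalizability. The choice $\phi_2=m_0\phi_1$ is the standard one in meson cloud and chiral quark calculations, and we call it the usual vertex. The choice $\phi_2=M\phi_1$ is a pure $P$ wave in the rest frame of the pair, with the Melosh rotation included.

On averaging over the azimuth of $\kp$, terms linear in $\kp$ vanish, and so does $(\boldsymbol{\sigma}_\perp\!\cdot\kp)\sigma_x(\boldsymbol{\sigma}_\perp\!\cdot\kp)$. Hence $\psi^\dagger\psi\to w$ and $\psi^\dagger\sigma_x\psi\to-h\sigma_x$, where
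\begin{equation}
h=\frac{|\phi_1m_1-\phi_2y|^2}{y},\qquad w=h+\frac{|\phi_1|^2\kp^2}{y}.
\end{equation}
Define
\begin{equation}
(P,\;Y,\;T)=\int\frac{\dd y\,\dd^2\kp}{y(1-y)}\;(w,\;yw,\;h). \label{PYT}
\end{equation}
Thus $P$ is the probability of the fluctuation, $Y$ is the momentum fraction carried by its fermion, and $-T$ is the transverse polarization passed to that fermion.

For $N\to K\Lambda$, let $aQ_v$ and $bQ_v$ be the valence momentum fractions of $s$ in the $\Lambda$ and of $\bar s$ in the kaon. Let $\delta_\Lambda>0$ be the tensor charge of $s$ in the $\Lambda$. Moments of a convolution factorize, and the kaon has no transversity, so
\begin{equation}
\frac{S^-}{Q_v}=aY-b(P-Y)=(a+b)(Y-y_0P),\qquad g_T^s=-\delta_\Lambda T, \label{conv}
\end{equation}
with $y_0=b/(a+b)$. The ratio $T/P$ can be arbitrarily small, as happens for the usual vertex at large $M$. The tensor charge therefore does not in general bound the probability. It does bound the asymmetry, because
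\begin{equation}
Y-y_0P\le3\,(y_*-y_0)\,T . \label{main}
\end{equation}
We now prove this for all $\phi_1$ and $\phi_2$ when
\begin{equation}
m_1\ge2m_2,\qquad y_*=\frac{m_1}{m_1+m_2},\qquad \frac23\le\frac{y_0}{y_*}\le\frac9{10}. \label{range}
\end{equation}

The measure in Eq.~(\ref{PYT}) is $\pi\,\dd y\,\dd M^2$, so it suffices to work at fixed $M$. Let $k$, $E_1$ and $E_2$ be the momentum and the energies in the rest frame of the pair. Then $y=(E_1+k\cos\theta)/M$ and $\kp^2=k^2\sin^2\theta$. Write $\av{\cdots}$ for the uniform average over $\cos\theta$, and put
$$\bar y=\frac{E_1}{M},\qquad u=\frac{y}{\bar y},\qquad z=\frac{k^2}{E_1^2}.$$
We have $\av u=1$, $\av{u^2}=1+z/3$ and
$$\ell\equiv\av{1/u}=1+\frac z3+\frac{z^2}5+\frac{z^3}7+\cdots .$$
With $A=\phi_1m_1$ and $B=\phi_2\bar y$,
$$\bar y\,h=\frac{|A-Bu|^2}{u},\qquad
\bar y\,(w-h)=\frac{|A|^2}{1-z}\,\frac{z-(u-1)^2}{u}.$$
Take real numbers $p$ and $\beta$ with $3\beta-3-z>0$. Minimizing over $B$ gives
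\begin{align*}
\bar y\,\av{(\beta-u)h}
&=|A|^2(\beta\ell-1)-2(\beta-1)\,{\rm Re}(AB^*)+|B|^2\Big(\beta-1-\frac z3\Big)\\
&\ge|A|^2\Big[\beta(\ell-1)-\frac z3-\frac{z^2}{3(3\beta-3-z)}\Big].
\end{align*}
The helicity-flip part is
$$\bar y\,\av{(u-p)(w-h)}=|A|^2\Big[p(\ell-1)-\Big(p-\frac23\Big)\frac{z}{1-z}\Big].$$
Subtracting, we find that
\begin{equation}
\av{(u-p)w}\le(\beta-p)\av h \label{fixedM}
\end{equation}
holds whenever
\begin{equation}
F\equiv(\beta-p)(\ell-1)+\Big(p-\frac23\Big)\frac z{1-z}-\frac z3-\frac{z^2}{3(3\beta-3-z)}\ge0 . \label{F}
\end{equation}

Now set $q=1-y_0/y_*$ and $\lambda=y_*/\bar y$, and choose $p=\lambda(1-q)$ and $\beta=\lambda(1+2q)$. Equation~(\ref{fixedM}), multiplied by $\bar y$, is then Eq.~(\ref{main}) at fixed $M$. With $r=m_2/m_1\le\frac12$,
$$\lambda=\frac{1+\sqrt{r^2+(1-r^2)z}}{1+r}.$$
This is concave in $z$, equals 1 at $z=0$, and is at least $\frac43$ at $z=1$. Hence $\lambda\ge1+z/3$, which gives $3\beta-3-z\ge6q>0$ and $p\ge\frac23$. Using $\ell-1\ge z/3+z^2/5$ and $z/(1-z)\ge z+z^2$, we obtain
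$$F\ge(\lambda-1)z+z^2\Big[\lambda\Big(1-\frac{2q}5\Big)-\frac23-\frac1{18q}\Big]
\ge z^2\Big[\frac23-\frac{2q}5-\frac1{18q}\Big].$$
The last bracket is concave in $q$. It equals $16/225$ at $q=\frac1{10}$ and $11/30$ at $q=\frac13$, so it is positive throughout the range (\ref{range}). This proves Eq.~(\ref{main}).

The factor 3 cannot be lowered. For $\phi_2=M\phi_1$, $w$ is independent of $\theta$ and
\begin{equation}
\frac hw=\frac{(E_1-m_1+k\cos\theta)^2}{2(E_1-m_1)(E_1+k\cos\theta)} . \label{hw}
\end{equation}
This tends to $\cos^2\theta$ as $k\to0$. Concentrating $\phi_1$ at threshold thus gives $Y/P\to y_*$ and $T/P\to\frac13$, which saturates Eq.~(\ref{main}).

For the usual vertex the factor 3 can be replaced by 1. Set $|\phi_1|=1$ at fixed $M$. Then $w=2(E_1M-m_0m_1)-(M^2-m_0^2)y$ is linear in $y$, and $y$ has variance $k^2/3M^2$. It follows that
$$\av{(y-y_0)w}=(\bar y-y_0)\,h(\bar y)+\frac{k^2}{3M^2}\Big[m_0^2-\Big(\frac{3y_0}{\bar y}-2\Big)M^2\Big],$$
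$$\av h=h(\bar y)+\frac{m_1^2(\ell-1)}{\bar y}\ge h(\bar y)+\frac{k^2}{3M^2}\,\frac{m_1^2}{\bar y^3}.$$
If $\bar y\le y_*$ and $\frac23y_*\le y_0\le y_*$, a term-by-term comparison gives
\begin{equation}
Y-y_0P\le(y_*-y_0)\,T, \label{usual}
\end{equation}
provided that
\begin{equation}
m_0^2\le\Big(\frac{3y_0}{y_*}-2\Big)(m_1+m_2)^2+\frac{(y_*-y_0)\,m_1^2}{y_*^3}. \label{cond}
\end{equation}
For $K\Lambda$ with $y_0\ge\frac12$, the right side is $(2y_0/y_*-1)(m_\Lambda+m_K)^2\ge1.14$~GeV$^2$, which exceeds $m_N^2=0.88$~GeV$^2$. Equation~(\ref{usual}) is also saturated at threshold, where now $T/P\to1$.

References~\cite{bm,dm,sufian} use a spin-averaged density $|\Psi(M)|^2\dd y\,\dd^2\kp$. With the $P$-wave spin structure required by parity, this is the case $\phi_2=M\phi_1$ with an extra weight $y(1-y)\propto(E_1+k\cos\theta)(E_2-k\cos\theta)$. It needs a separate check. At fixed $M$, the weighted means of $y$ and of the ratio (\ref{hw}) are
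\begin{equation}
y_{\rm av}=\frac12+\eta\Big(\bar y-\frac12\Big),\qquad
\tau=\frac{E_2(2E_1-m_1)-k^2}{3E_1E_2-k^2}\ge\frac\eta3 , \label{spinless}
\end{equation}
where $\eta=3(E_1E_2-k^2)/(3E_1E_2-k^2)$ lies between 0 and 1. Hence $y_{\rm av}-y_0\le3(y_*-y_0)\tau$ at both $y_0=\frac12$ and $y_0=y_*$. By linearity in $y_0$, Eq.~(\ref{main}) holds between these values for every $\Psi$. In this case the probability is bounded as well. The inequality $\tau\ge\frac14$ is equivalent to $E_2(5E_1-4m_1)\ge3k^2$, which follows from $E_2\ge k$ and $3k+4m_1\le5E_1$. Thus
\begin{equation}
P\le4T . \label{prob}
\end{equation}

Combining these results with Eq.~(\ref{conv}), we obtain for $1\le b/a\le1.65$ the optimal bound
\begin{equation}
\boxed{\;\frac{S^-}{Q_v}\le C\,\frac{|g_T^s|}{\delta_\Lambda},\qquad
C=n\,\frac{a\,m_\Lambda-b\,m_K}{m_\Lambda+m_K}\;} \label{BM}
\end{equation}
with $n=3$ in general and $n=1$ for the usual vertex. Since $S^-$ increases with $a$ and decreases with $b$, one may insert an upper limit for $a$ and a lower limit for $b$. No model scale has to be chosen, because ratios of tensor charges do not evolve and $S^-/Q_v$ is constant through next-to-leading order. The contribution to $S^-$ generated at three loops is negative~\cite{catani}, so it does not weaken the bound.

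For the numerical values we use the lattice results of Ref.~\cite{pndme}, which are extrapolated to the continuum and to the physical pion mass and quoted at 2~GeV:
$$g_T^u=0.782(28),\qquad g_T^d=-0.195(10),\qquad g_T^s=-0.0016(12).$$
The one-sided 95\% limit is $-g_T^s\le0.0036$. Flavor SU(3) gives $\delta_\Lambda=(2g_T^u-g_T^d)/3=0.586$. We take the total valence momentum to be the same in $N$, $\Lambda$ and $K$, as it is in the model up to corrections of order $P$. In Refs.~\cite{bm,dm} the $s$ quark is lighter than its spectator in the $\Lambda$ and heavier than its spectator in the kaon. Equation~(\ref{spinless}), applied inside each hadron, then gives $a\le\frac12\le b$ for any wave function.

More realistic values of $a$ and $b$ are available. A quenched lattice calculation finds momentum fractions of 20\%, 20\% and 27\% for $u$, $d$ and $s$ in the $\Lambda$~\cite{gockeler}, so $a\simeq0.40$. A global fit with lattice constraints finds that the strange quark in the kaon carries about 30\% more momentum than the light one~\cite{jam}, so $b\simeq0.56$. Table~\ref{tab} gives the resulting limits.

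Equation~(\ref{prob}) gives $P\le1.1\%$ at the central lattice value and $P\le2.5\%$ at the 95\% limit. This agrees with the $1.06(51)\%$ fitted to a different observable in Ref.~\cite{sufian}. The range $P=4$--$10\%$ behind the 30--80\% estimate requires $|g_T^s|>0.0058$ for every $\Psi$, which is at least 3.5 standard deviations from the lattice result.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
Model & Vertex & $C$ & $|g_T^s|=0.0016$ & $|g_T^s|=0.0036$\\
\hline
$K\Lambda$, $a\le\frac12\le b$ & any & 0.58 & 16\% & 35\%\\
$K\Lambda$, $a=0.40$, $b=0.56$ & any & 0.32 & 9\% & 19\%\\
$K\Lambda$, $a=0.40$, $b=0.56$ & usual & 0.11 & 3\% & 7\%\\
Chiral quark, $b\ge\frac12$ & any & 3/4 & 20\% & 45\%\\
Chiral quark, $b\ge\frac12$ & usual & 1/4 & 7\% & 15\%\\
\hline
\end{tabular}
\caption{\small Upper limits, rounded up, on the explained fraction of the anomaly, from Eqs.~(\ref{dR}), (\ref{BM}) and (\ref{CQ}). ``Any'' means any vertex of the form (\ref{psi}), and the dependence on $M$ is arbitrary in every row. The last column uses the 95\% limit on $g_T^s$ with the other inputs held fixed.}
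\label{tab}
\end{table}

The $K\Sigma$ channels also satisfy Eq.~(\ref{range}) and can be added. Flavor SU(3) gives $\delta_\Sigma=g_T^d\simeq-\delta_\Lambda/3$. With $\rho=T_\Sigma/T_\Lambda<3$, and with $a=0.40$ and $b=0.56$ in both channels, the bound is multiplied by $(1+1.13\rho)/(1-\rho/3)$. This is at most 1.4 for $\rho\le\frac14$. For comparison, the SU(3) ratio of the squared couplings is about 0.22.

We turn to the chiral quark model~\cite{cqm}, at the one-boson order used in Ref.~\cite{dxm}. The parent is now a light constituent quark, which fluctuates into $sK$, with $m_0=330$, $m_1=480$ and $m_2=495$~MeV. Since $m_1<m_2$, we have $\bar y\le\frac12$, and we take $y_*=\frac12$ and $y_0=\frac13$. The choice $p=\frac23$, $\beta=\frac53$ in Eq.~(\ref{F}) gives
$$F=z^2\sum_{j\ge0}\Big(\frac1{2j+5}-\frac1{6\cdot2^j}\Big)z^j\ge0 .$$
Equation~(\ref{fixedM}) then yields
$$\av{(y-\tfrac13)w}\le\av{(y-\tfrac23\bar y)w}\le\bar y\av h\le\tfrac12\av h,$$
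which is again Eq.~(\ref{main}). Condition (\ref{cond}) becomes $m_0^2\le\frac43m_1^2$ and is satisfied. Thus $Y-P/3\le nT/6$, with $n$ as before.

Let $Q_0$ and $\delta_0$ be the total momentum fraction and the isoscalar tensor charge of the undressed constituents. Let $b$ now denote the share of the kaon momentum carried by its constituent $\bar s$. Then $g_T^s=-T\delta_0$ and
\begin{equation}
\frac{S^-}{Q_0}=Y-b(P-Y)=\frac32\Big(Y-\frac P3\Big)+\Big(\frac12-b\Big)(P-Y). \label{split}
\end{equation}
The $s\bar s$ pair in an emitted $\eta$ contributes to neither quantity. If the kaon is described at the same resolution as the recoiling $s$ quark, it has two constituents, of which $\bar s$ is the heavier. Then $b\ge\frac12$ and $S^-\le nTQ_0/4$.

It remains to eliminate $Q_0$ and $\delta_0$. Let $Z$ be the probability that a constituent emits no boson, and assume $Z>\frac12$ (Ref.~\cite{dxm} has $Z=0.73$). Every fluctuation contributes non-negatively to $Q_v$, so $Q_v\ge ZQ_0$. Emission of $\pi$ and $\eta$ transfers a transverse polarization $-T'$ with $0\le T'\le1-Z$, so $g_T^u+g_T^d=(Z-T')\delta_0$. Hence $\delta_0>0$ and $Z\delta_0\ge g_T^u+g_T^d$. The factor $Z$ cancels, leaving
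\begin{equation}
\boxed{\;\frac{S^-}{Q_v}\le C\,\frac{|g_T^s|}{g_T^u+g_T^d},\qquad C=\frac n4\;} \label{CQ}
\end{equation}
This gives the last two rows of Table~\ref{tab}.

Reference~\cite{dxm} leaves the $s$ quark unresolved but takes the kaon from a parametrization~\cite{grs} in which gluons and sea quarks also carry momentum, so that $b\approx0.3$. The last term of Eq.~(\ref{split}) is then positive, but it can still be bounded for the cutoff used there,
$$|\phi_1|^2\propto\frac{e^{-M^2/2\Lambda_K^2}}{(M^2-m_0^2)^2}.$$
At fixed $y$ this weight is an exponential in $\kp^2$ times a decreasing function, so the mean of $\kp^2$ is at most $2\Lambda_K^2y(1-y)$. Therefore
$$P-Y\le T\Big[1+2\Lambda_K^2\max_y\frac{y(1-y)^2}{(m_1-m_0y)^2}\Big]
\le T\Big[1+2.53\,\frac{\Lambda_K^2}{{\rm GeV}^2}\Big].$$
The maximum lies at the root $y=0.51$ of $m_0y^2-(3m_1-m_0)y+m_1=0$. Equation~(\ref{CQ}) now holds with $C=\frac14+(\frac12-b)(1+2.53\,\Lambda_K^2/{\rm GeV}^2)$. For $b=0.3$ and $\Lambda_K=0.9$ (1.1)~GeV, the explained fraction is at most 23\% (28\%) at the central lattice value and 51\% (63\%) at the 95\% limit. The published values of 60\% (100\%) exceed these limits.

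In summary, the strange tensor charge limits the asymmetry in both models, whatever the dependence of the wave function on the invariant mass. At a scale of 1~GeV, where $Q_v<0.5$, the second, third and fifth rows of Table~\ref{tab} give $10^3S^-<1.0$, $0.34$ and $0.77$ at the 95\% limit. All three lie below the upper ends of the ranges found with specific regulators in Refs.~\cite{wang,salamu}.

These inequalities are exact within the stated models, and are not theorems of QCD. They do not cover $K^*$ or decuplet states, vertex functions that depend on $y$ at fixed $M$ other than as treated above, or the contact and off-shell terms of Refs.~\cite{wang,salamu}. Such contributions could cancel part of $g_T^s$. As in Ref.~\cite{ma}, the percentages refer to the PW ratio and do not include the NuTeV acceptance. Within this scope, most of the anomaly must have another origin, such as charge symmetry violation and isovector nuclear effects~\cite{bentz}. Every limit is proportional to $|g_T^s|$, so other lattice determinations of the tensor charges~\cite{etmc}, and more precise future ones, can be inserted directly.

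\end{document}
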